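\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def \R {\mathbb{R}}
\def \E {\mathbb{E}}
\def \N {\mathbb{N}}
\def \one {\mathsf{1}}
\def \eps {\varepsilon}
\def \sbs {\subseteq}

\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[A Short Proof of the $L_1$ Characterization of Property A]{A Short Proof of the $L_1$ Characterization\\ of Property A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gartland, Vergara, and Zheng proved that, for an infinite connected graph $(X,d)$ of bounded degree, Property A is equivalent both to $\operatorname{LF}(X,\omega\circ d)\approx\ell_1$ for some proper gauge $\omega$ and to the biLipschitz embeddability into $L_1$ of the Wasserstein-1 space over some metric space coarsely containing $X$. We give a short, self-contained proof. In one direction, a telescoping sum factors the identity of the free space through $\ell_1$. In the other, we choose a partition of minimal energy and test it with random signs.
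\end{abstract}


\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

Let $X$ be a connected graph of bounded degree, with shortest path metric $d$ and closed balls $B_S(x)$. The graph has {\it Property A} if to each $\eps>0$ there correspond a radius $S<\infty$ and probability measures $\Theta(x)\in\Prob(B_S(x))$, $x\in X$, with $\|\Theta(x)-\Theta(y)\|_1<\eps$ whenever $x\sim y$. This property goes back to Yu \cite{Yu}, who showed that it guarantees a coarse embedding into Hilbert space, and hence into $L_1$. Such an embedding does not in turn guarantee Property A, as shown by Arzhantseva, Guentner, and \v{S}pakula \cite{AGS} and, for groups, by Osajda \cite{Osajda}.

Gartland, Vergara, and Zheng \cite{GVZ} discovered that the converse does hold if one embeds the probability measures on the space, and not merely its points. Their main theorem is the following. In it, $\LF$ is the Lipschitz free space, $W_1$ is the Wasserstein-1 space, and a {\it proper gauge} is a concave homeomorphism of $[0,\infty)$; see \S\ref{sec:prelims}.

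\begin{maintheorem}[Gartland--Vergara--Zheng] \label{thm:main}
For an infinite\footnote{This hypothesis is explicit in \cite[Theorem~1.1]{GVZ}, from which the main theorem of that paper is deduced. It is needed only because $\LF(X,\omega\circ d)$ is finite dimensional when $X$ is finite.}, connected, bounded degree graph $X$ with shortest path metric $d$, the following conditions are equivalent:
\begin{enumerate}
    \item $X$ has Property A.
    \item $\LF(X,\omega\circ d)$ is isomorphic to $\ell_1$ for some proper gauge $\omega$.
    \item $X$ coarsely embeds into a metric space $Y$ for which $W_1(Y)$ admits a biLipschitz embedding into $L_1$.
\end{enumerate}
\end{maintheorem}

As observed in \cite{GVZ}, condition (2) provides every finitely generated Property A group with a proper, uniformly Lipschitz affine action on $\ell_1$.

The proof in \cite{GVZ}, the only one we know of, is a cycle through seven conditions. It reaches (2) by way of Elek's hyperfiniteness theorem \cite{Elek}, a rescaling lemma, separation moduli, stochastic embeddings into ultrametric spaces, the free spaces of those spaces, and a decomposition of Kalton \cite{Kalton}. (Aliaga and Medina \cite{AM} have also treated the step from separation moduli to stochastic embeddings.) For $(3)\implies(1)$, it uses Elek's theorem again, extracts small-scale expanders with controlled isoperimetry at all larger scales, and proves a Poincar\'e inequality for Bernoulli point processes on them.

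The purpose of this article is to prove Theorem~\ref{thm:main} without any of these steps. Apart from the basic properties of free spaces, we quote only two classical results: Pe\l{}czy\'nski's theorem on complemented subspaces of $\ell_1$ and von Neumann's minimax theorem. The four intermediate conditions of \cite[Theorem~1.1]{GVZ} play no role here, and we do not reprove their equivalence with Property A.

\subsection{Proof structure, related work, and outline} \label{ss:structure}

The proof is assembled as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]~\\
\indent Theorem~\ref{thm:telescoping} gives $(1)\implies(2)$.

For $(2)\implies(3)$, take $Y=(X,\omega\circ d)$. The identity $X\to Y$ is a coarse embedding, and $W_1(Y)\hookrightarrow\LF(Y)\approx\ell_1\hookrightarrow L_1$.

Theorem~\ref{thm:extremal} and Lemma~\ref{lem:minimax} together give $(3)\implies(1)$.
\end{proof}

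For $(1)\implies(2)$, we take Property A maps $\Theta_n$ at rapidly growing scales, starting from $\Theta_0(x)=\delta_x$. The product measure $\Theta_n(x)\otimes\Theta_{n+1}(x)$ is a transport plan from one scale to the next. The sequence of these plans, suitably weighted, embeds the free space into $\ell_1$, and taking marginals and summing gives a left inverse. Summing Property A maps over scales is Yu's device \cite{Yu}, and multiscale decompositions are a familiar route to $\ell_1$ for free spaces over H\"older metrics \cite{Kalton,AACD}. In a similar spirit, Gartland and Zheng \cite{GZ} use a Markov operator in place of stochastic embeddings to construct actions of hyperbolic groups.

For $(3)\implies(1)$, we keep three ideas from \cite{GVZ}: linearize the embedding, test it on a random measure one cut at a time (see also \cite{GO,GORY}), and reach Property A through hyperfiniteness. The new step is to minimize, over all partitions of a weighted finite subgraph, the weight of the boundary minus a small multiple of a sum of $\ell_2$ norms. The increase of this sum under a cut controls the response of that cut to a measure with random signs, so minimality forces the cells to be essentially bounded. The use of random signs is inspired by Dor's theorem \cite{Dor} that vectors in $L_1$ equivalent to the $\ell_1$ basis carry a fixed share of their mass on disjoint sets. The argument handles arbitrary weights at no extra cost, which is why Elek's theorem is not needed.

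\subsubsection{Outline}
In \S\ref{sec:prelims}, we fix notation and include proofs of two known lemmas. In \S\ref{sec:telescoping}, we construct the gauge and the factorization through $\ell_1$. In \S\ref{sec:extremal}, we carry out the extremal partition argument.

\section{Preliminaries} \label{sec:prelims}

Nothing in this section is new.

\subsection{Banach spaces}
All spaces are real, and $L_1=L_1(\R)$. For a finitely supported signed measure $\mu$, we write $\|\mu\|_1=\sum_x|\mu(x)|$. We use Pe\l{}czy\'nski's theorem \cite{Pel}: {\it every infinite dimensional complemented subspace of $\ell_1$ is isomorphic to $\ell_1$.}

\subsection{Coarse embeddings and proper gauges}
A map $f:X\to Y$ is a {\it coarse embedding} if
$$\rho_1(d(x,y))\leq d_Y(f(x),f(y))\leq\rho_2(d(x,y)) \qquad (x,y\in X)$$
for some nondecreasing $\rho_1,\rho_2:[0,\infty)\to[0,\infty)$ with $\rho_1$ unbounded. A proper gauge $\omega$ is increasing and subadditive. Hence $\omega\circ d$ is a metric, and the identity $(X,d)\to(X,\omega\circ d)$ is a coarse embedding.

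\subsection{Property A and weighted hyperfiniteness}
Call a set $G$ of edges of $X$ {\it $N$-small} if each component of the graph with vertex set $X$ and edge set $G$ has at most $N$ vertices. The following is an edge version of a notion of Elek and Tim\'ar \cite{ET}.

\begin{definition}[Weighted Hyperfiniteness]
The graph $X$ is {\it weighted hyperfinite} if for every $\eps>0$ there is $N\in\N$ such that every finitely supported probability measure $w$ on the edges of $X$ satisfies $w(G)\geq1-\eps$ for some $N$-small set $G$.
\end{definition}

Sako \cite{Sako} showed that weighted hyperfiniteness is equivalent to Property A. We need one direction, which we prove by duality as in \cite[\S4]{Elek}. The minimax theorem \cite{vN} states that $\max_p\min_q p^{\mathsf T}Aq=\min_q\max_p p^{\mathsf T}Aq$ for each finite real matrix $A$, where $p,q$ range over probability vectors.

\begin{lemma} \label{lem:minimax}
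An infinite, connected, bounded degree graph $X$ that is weighted hyperfinite has Property A.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and the corresponding $N$. Let $E_1\sbs E_2\sbs\cdots$ be finite nonempty sets exhausting the edges. Subsets of $N$-small sets are $N$-small, so we may apply the minimax theorem to the matrix $(\one_{e\in G})$, indexed by the $N$-small sets $G\sbs E_k$ and the edges $e\in E_k$. This yields a random $N$-small set $G_k$ containing any given $e\in E_k$ with probability at least $1-\eps$.

Let $\Theta_k(x)\in\Prob(B_N(x))$ be the expectation of the uniform measure on the $G_k$-component of $x$. If $\{x,y\}\in E_k$, the components of $x$ and $y$ coincide with probability at least $1-\eps$, so $\|\Theta_k(x)-\Theta_k(y)\|_1\leq2\eps$. Since $X$ is countable and its balls are finite, a subsequence of $(\Theta_k)_k$ converges pointwise. The limit satisfies $\Theta(x)\in\Prob(B_N(x))$ and $\|\Theta(x)-\Theta(y)\|_1\leq2\eps$ for all $x\sim y$.
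\end{proof}

\subsection{Lipschitz free and Wasserstein-1 spaces}
For a metric space $Y$, let $\M$ be the space of finitely supported signed measures on $Y$ of total mass $0$, and let $\|\mu\|_{\LF}$ be the supremum of $\int g\,d\mu$ over $1$-Lipschitz $g:Y\to\R$. The completion of $(\M,\|\cdot\|_{\LF})$ is $\LF(Y)$. The completion of the finitely supported probability measures under $W_1(\alpha,\beta)=\|\alpha-\beta\|_{\LF}$ is $W_1(Y)$. Subtracting a fixed Dirac mass embeds $W_1(Y)$ isometrically into $\LF(Y)$.

We use three standard facts; see \cite[Chapter~3]{Weaver}. First, $\|\delta_x-\delta_y\|_{\LF}=d_Y(x,y)$. Second, $\LF(H)\sbs\LF(Y)$ isometrically for $H\sbs Y$, since real $1$-Lipschitz functions extend. Third, for each $L$-Lipschitz map $g$ from $Y$ to a Banach space, there is an operator on $\LF(Y)$ of norm at most $L$ sending $\delta_x-\delta_y$ to $g(x)-g(y)$.

If the distances between distinct points in the support of $\mu\in\M$ all lie in $[R,\Delta]$, then
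\begin{equation} \label{eq:LFvsl1}
    \tfrac{R}{2}\|\mu\|_1\leq\|\mu\|_{\LF}\leq\tfrac{\Delta}{2}\|\mu\|_1.
\end{equation}
Indeed, on the support, $\frac R2\operatorname{sign}\mu$ is $1$-Lipschitz, and every $1$-Lipschitz function is within $\frac\Delta2$ of a constant.

The next lemma is due to Naor and Schechtman \cite[Lemma~3.1]{NS}, with a better constant. The proof below uses an idea from \cite{GNS}: the whole derivative of a smoothed embedding is a linear embedding into a larger $L_1$ space.

\begin{lemma}[Linearization] \label{lem:linear}
Suppose that $L\geq1$ and $\Phi:W_1(Y)\to L_1$ satisfy
$$W_1(\alpha,\beta)\leq\|\Phi(\alpha)-\Phi(\beta)\|_1\leq LW_1(\alpha,\beta)$$
for all $\alpha,\beta$. Then for each finite nonempty $H\sbs Y$, there are a $\sigma$-finite measure space $\Omega$ and a linear map $T:\LF(H)\to L_1(\Omega)$ with $\|\mu\|_{\LF}\leq\|T\mu\|_1\leq4L\|\mu\|_{\LF}$ for all $\mu$.
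\end{lemma}

\begin{proof}
We may assume $|H|\geq2$. Let $U_r$ be the closed ball of radius $r$ about $0$ in the finite dimensional space $\LF(H)$, and fix $r$ so large that $\vol(U_{r+1})\leq2\vol(U_r)$. Let $u$ be the uniform probability measure on $H$. For small enough $s>0$, the measure $u+sv$ is a probability measure for every $v\in U_{r+3}$. Then $\phi(v):=s^{-1}\Phi(u+sv)$ is noncontractive and $L$-Lipschitz on $U_{r+3}$. Convolving $\phi$ with a smooth probability density supported in $U_{1/(4L)}$ gives a smooth $L$-Lipschitz map $g:U_{r+2}\to L_1$ that is everywhere within $\frac14$ of $\phi$.

Define $T:\LF(H)\to L_1(U_{r+1};L_1)=L_1(U_{r+1}\times\R)$ by
$$(T\mu)(v):=\frac{4}{\vol(U_{r+1})}\,g'(v)\mu.$$
Then $\|T\|\leq4L$. If $\|\mu\|_{\LF}=1$ and $v\in U_r$, we have
$$\tfrac12\leq\|g(v+\mu)-g(v)\|_1\leq\int_0^1\|g'(v+t\mu)\mu\|_1\,dt.$$
Integrating over $v\in U_r$ and using $U_r+t\mu\sbs U_{r+1}$, we get $\frac12\vol(U_r)\leq\frac14\vol(U_{r+1})\|T\mu\|_1$. Hence $\|T\mu\|_1\geq1$.
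\end{proof}

\section{Property A, Gauges, and Telescoping Sums} \label{sec:telescoping}

This section establishes $(1)\implies(2)$ of Theorem~\ref{thm:main}. The gauge is defined to be the modulus of continuity that the construction produces.

\begin{theorem}[Factorization Through $\ell_1$] \label{thm:telescoping}
If an infinite, connected, bounded degree graph $(X,d)$ has Property A, then $\LF(X,\omega\circ d)$ is isomorphic to $\ell_1$ for some proper gauge $\omega$.
\end{theorem}

\begin{proof}
Set $R_0:=1$ and $\Theta_0(x):=\delta_x$. Given $R_n$ and $\Theta_n$, choose $R_{n+1}\geq4R_n$ so that each $\Theta_n(x)$ is supported in $B_{R_{n+1}}(x)$. Then let $\Theta_{n+1}$ be a Property A map for $\eps=2/R_{n+1}$. Summing along geodesics, we have for all $n\geq0$ and $x,y\in X$ that
\begin{equation} \label{eq:Theta}
    \|\Theta_n(x)-\Theta_n(y)\|_1\leq2\min\{1,d(x,y)/R_n\}.
\end{equation}
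Define
$$\omega(t):=\sum_{n=0}^\infty2^n\min\{1,t/R_n\}.$$
Since $R_n\geq4^n$, the series converges locally uniformly. Its sum is concave, strictly increasing, unbounded, and vanishes at $0$, so it is a proper gauge. Moreover,
\begin{equation} \label{eq:omega}
    \omega(R_n)\leq\sum_{k\leq n}2^k+\sum_{k>n}2^k4^{n-k}\leq3\cdot2^n.
\end{equation}
Below, $\LF$ stands for $\LF(X,\omega\circ d)$.

Let $I_n:=\{(u,v)\in X\times X:d(u,v)\leq2R_{n+2}\}$, and identify $\ell_1$ with the $\ell_1$-sum of the spaces $\ell_1(I_n)$, $n\geq0$. The product measure $P_n(x):=\Theta_n(x)\otimes\Theta_{n+1}(x)$ is supported in $I_n$. By \eqref{eq:Theta}, applied to each factor,
$$\sum_{n=0}^\infty2^n\|P_n(x)-P_n(y)\|_1\leq\sum_{n=0}^\infty2^n\cdot4\min\{1,d(x,y)/R_n\}=4\omega(d(x,y)).$$
Thus there is an operator $T:\LF\to\ell_1$ of norm at most $4$ with
$$T(\delta_x-\delta_y)=\big(2^n(P_n(x)-P_n(y))\big)_{n\geq0}.$$
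In the other direction, let $Q:\ell_1\to\LF$ send the basis vector indexed by $(u,v)\in I_n$ to $2^{-n}(\delta_u-\delta_v)$. By \eqref{eq:omega} and subadditivity, $\|Q\|\leq\sup_n2^{-n}\omega(2R_{n+2})\leq24$.

We claim that $QT$ is the identity. Fix $x,y\in X$, and put $t:=d(x,y)$ and $\eta_n:=\Theta_n(x)-\Theta_n(y)$. The operator $Q$ sends $2^nP_n(x)\in\ell_1(I_n)$ to the difference $\Theta_n(x)-\Theta_{n+1}(x)$ of the marginals of $P_n(x)$. Therefore
$$QT(\delta_x-\delta_y)=\sum_{n=0}^\infty(\eta_n-\eta_{n+1}).$$
The support of $\eta_n$ has $d$-diameter at most $t+2R_{n+1}$, so \eqref{eq:LFvsl1}, \eqref{eq:Theta}, and \eqref{eq:omega} give
$$\|\eta_n\|_{\LF}\leq\frac{t}{R_n}\,\omega(t+2R_{n+1})\leq\frac{t}{4^n}\big(\omega(t)+12\cdot2^n\big)\longrightarrow0.$$
The series thus sums to $\eta_0=\delta_x-\delta_y$. These vectors span a dense subspace of $\LF$, which proves the claim.

It follows that $T$ is an isomorphism onto its range and that $TQ$ is a projection of $\ell_1$ onto that range. Since $X$ is infinite, $\LF$ is infinite dimensional, and Pe\l{}czy\'nski's theorem finishes the proof.
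\end{proof}

\section{Cuts, Random Signs, and Extremal Partitions} \label{sec:extremal}

This section establishes $(3)\implies(1)$ of Theorem~\ref{thm:main}. Throughout, $X$ is a connected, bounded degree graph, $f:X\to Y$ is a coarse embedding with control functions $\rho_1,\rho_2$, and $W_1(Y)$ embeds biLipschitzly into $L_1$. After rescaling, that embedding satisfies the hypothesis of Lemma~\ref{lem:linear} for some $L$. We set $D:=1+4L\rho_2(1)$.

\subsection{Cuts}
We first apply the usual decomposition of $L_1$ metrics into cuts (see \cite{DL}) to the linearized embedding.

\begin{lemma}[Cut Weights] \label{lem:cuts}
For each finite nonempty $F\sbs X$, there are numbers $\nu_A\in[0,\infty)$, indexed by the subsets $A\sbs F$, such that
\begin{align}
    \sum_A\nu_A|\one_A(x)-\one_A(y)|&\leq D &&\text{for all } x\sim y \text{ in } F, \label{eq:cutupper}\\
    \sum_A\nu_A|\mu(A)|&\geq\|f_\#\mu\|_{\LF} &&\text{for all } \mu \text{ on } F \text{ of total mass } 0. \label{eq:cutlower}
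\end{align}
\end{lemma}

\begin{proof}
Take $T:\LF(f(F))\to L_1(\Omega)$ from Lemma~\ref{lem:linear}. Fix $o\in F$, and for $x\in F$ let $h_x:\Omega\to\R$ represent $T(\delta_{f(x)}-\delta_{f(o)})$. For $(s,t)\in\Omega\times\R$, put $A_{s,t}:=\{x\in F:h_x(s)>t\}$. Let $\nu_A$ be the product measure of $\{(s,t):A_{s,t}=A\}$ if $A\neq\emptyset,F$, and set $\nu_\emptyset=\nu_F=0$.

For $x,y\in F$, the function $t\mapsto\one_{A_{s,t}}(x)-\one_{A_{s,t}}(y)$ has constant sign and integral $h_x(s)-h_y(s)$. Hence
$$\sum_A\nu_A|\one_A(x)-\one_A(y)|=\|h_x-h_y\|_1\leq4L\,d_Y(f(x),f(y)),$$
which proves that each $\nu_A$ is finite and that \eqref{eq:cutupper} holds. By linearity, we also have $(Tf_\#\mu)(s)=\int_\R\mu(A_{s,t})\,dt$ for almost every $s$ when $\mu$ has total mass $0$. Therefore $\|f_\#\mu\|_{\LF}\leq\|Tf_\#\mu\|_1\leq\sum_A\nu_A|\mu(A)|$.
\end{proof}

\subsection{Random signs}
Let $F$ be a finite set with weights $m:F\to(0,\infty)$, regarded as a measure. For $M,A\sbs F$, define
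$$\psi(M):=\Big(\sum_{x\in M}m(x)^2\Big)^{1/2},\qquad \gamma(M,A):=\psi(M\cap A)+\psi(M\setminus A)-\psi(M).$$
Thus $\gamma(M,A)$ is the gain in $\psi$ from cutting $M$ along $A$. The next lemma supplies a test measure that is large, but that each cut detects only in proportion to its gain.

\begin{lemma}[Test Measure] \label{lem:signs}
For each nonempty $M\sbs F$, there is a random signed measure $\mu$ on $M$ of total mass $0$ such that
$$\E\|\mu\|_1\geq m(M)-\max_{x\in M}m(x)\qquad\text{and}\qquad\E|\mu(A)|\leq2\gamma(M,A)\quad\text{for all }A\sbs F.$$
\end{lemma}

\begin{proof}
Let $\pi$ be the probability measure on $M$ with $\pi(x)=m(x)^2/\psi(M)^2$. Let $(\sigma_x)_{x\in M}$ be independent uniform signs, and set
$$\mu:=\sum_{x\in M}\sigma_xm(x)(\delta_x-\pi).$$
Then
$$\E\|\mu\|_1\geq\E\sum_{x\in M}\sigma_x\mu(x)=\sum_{x\in M}m(x)(1-\pi(x))\geq m(M)-\max_{x\in M}m(x).$$
Next, write $a=\psi(M\cap A)$, $b=\psi(M\setminus A)$, and $c=\psi(M)$, so that $a^2+b^2=c^2$ and $\pi(A)=a^2/c^2$. By orthogonality of the signs,
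$$\E|\mu(A)|^2=\sum_{x\in M}m(x)^2(\one_A(x)-\pi(A))^2=c^2\pi(A)(1-\pi(A))=\frac{a^2b^2}{c^2}.$$
Since $2ab=(a+b+c)(a+b-c)\leq4c\,\gamma(M,A)$, we get $\E|\mu(A)|\leq ab/c\leq2\gamma(M,A)$.
\end{proof}

\subsection{Extremal partitions}
We can now prove the main result of the section. It completes the proof of Theorem~\ref{thm:main}, in view of Lemma~\ref{lem:minimax}.

\begin{theorem}[Embeddability Implies Weighted Hyperfiniteness] \label{thm:extremal}
Under the standing assumptions of this section, $X$ is weighted hyperfinite.
\end{theorem}

\begin{proof}
Let $\eps>0$ and $R:=4D/\eps^2$. Choose $S$ with $\rho_1(S)\geq R$, and let $N:=\max_x|B_S(x)|$. Color $X$ greedily with $N$ colors so that distinct vertices of the same color are at distance greater than $S$. Their images under $f$ are then at distance at least $R$.

Let $w$ be a finitely supported probability measure on the edges. We will find an $N$-small set $G$ with $w(G)\geq1-3\eps$. Since $N$ does not depend on $w$, this suffices. From now on, ``edge'' means an edge in the support of $w$. Let $F$ be the set of endpoints of edges, and put $m(x):=\sum_{e\ni x}w(e)>0$ for $x\in F$, so that $m(F)=2$. Take $(\nu_A)_{A\sbs F}$ from Lemma~\ref{lem:cuts}.

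For a partition $P$ of $F$, let $\partial P$ be the set of edges joining different cells. For $A\sbs F$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. A {\it block} of $P$ is a nonempty intersection of a cell with a color class. Choose $P$ to minimize
$$\mathcal{E}(P):=w(\partial P)-\eps\sum_{M\text{ a block of }P}\psi(M).$$
Below, $M$ ranges over the blocks of this minimizer.

We use minimality twice. First, $\mathcal{E}(P)\leq\mathcal{E}(\{F\})\leq0$. Since $\psi(M)\leq m(M)$, this gives
\begin{equation} \label{eq:boundary}
    w(\partial P)\leq\eps\,m(F)=2\eps.
\end{equation}
Second, let $A\sbs F$ and cut every cell of $P$ along $A$. The first term of $\mathcal{E}$ grows by at most $w(\partial A)$, and the sum in the second term grows by exactly $\sum_M\gamma(M,A)$. The energy cannot decrease, so
\begin{equation} \label{eq:stable}
    \eps\sum_M\gamma(M,A)\leq w(\partial A).
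\end{equation}

Now mark one vertex of largest weight in each block, and let $Z\sbs F$ be the set of unmarked vertices. Fix a block $M$, and let $\mu$ be the random measure on $M$ from Lemma~\ref{lem:signs}. The vertices of $M$ have the same color, so their images under $f$ are pairwise at distance at least $R$. By \eqref{eq:LFvsl1} and \eqref{eq:cutlower},
$$\tfrac R2\|\mu\|_1\leq\|f_\#\mu\|_{\LF}\leq\sum_A\nu_A|\mu(A)|.$$
Taking expectations gives $\frac R4\,m(M\cap Z)\leq\sum_A\nu_A\gamma(M,A)$. We sum this over the blocks and obtain
\begin{align*}
    \frac R4\,m(Z)&\leq\sum_A\nu_A\sum_M\gamma(M,A)\overset{\eqref{eq:stable}}{\leq}\frac1\eps\sum_A\nu_Aw(\partial A)\\
    &=\frac1\eps\sum_{e=\{x,y\}}w(e)\sum_A\nu_A|\one_A(x)-\one_A(y)|\overset{\eqref{eq:cutupper}}{\leq}\frac D\eps.
\end{align*}
By the choice of $R$, this says that $m(Z)\leq\eps$.

Finally, let $G$ be the set of edges that are not in $\partial P$ and have no endpoint in $Z$. By \eqref{eq:boundary}, $w(G)\geq1-w(\partial P)-m(Z)\geq1-3\eps$. A component of $G$ with more than one vertex lies in a single cell of $P$ and consists of marked vertices. It therefore contains at most one vertex of each of the $N$ colors. Thus $G$ is $N$-small.
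\end{proof}

\providecommand{\M}{\mathcal{M}}

\end{document}
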